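\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\def\F{\mathbb{F}}\def\Z{\mathbb{Z}}
\def\LLL{\mathcal{L}}\def\XXX{\mathcal{X}}\def\YYY{\mathcal{Y}}
\def\Irr{{\rm Irr}}\def\Cl{{\rm Cl}}
\def\Aut{{\rm Aut}}\def\Out{{\rm Out}}\def\ad{{\rm ad}}
\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\PSL{{\rm PSL}}\def\PSU{{\rm PSU}}
\def\Sp{{\rm Sp}}\def\PSp{{\rm PSp}}\def\SO{{\rm SO}}\def\Or{{\rm O}}
\def\Ce#1{{\rm C}_{#1}}
\def\ep{\epsilon}\def\si{\sigma}\def\ga{\gamma}\def\la{\lambda}\def\La{\Lambda}
\def\gen#1{\langle #1\rangle}\def\ti{\widetilde}

\title{On Brauer's permutation lemma for finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the irreducible characters and the conjugacy classes of a finite
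simple group $S$ need not be isomorphic as $\Aut(S)$-sets. For linear, unitary,
symplectic and odd-dimensional orthogonal groups we find all the exceptions.
They occur only when $q$ is an odd square, and they are $\PSp_{2n}(q)$ with
$n\geq 3$ and $\PSL_n(q)$ with $n_2>(q-1)_2$.
\end{abstract}

\maketitle

\section*{Introduction}

By Brauer's permutation lemma, a cyclic group of automorphisms of a finite group
$S$ has isomorphic actions on the set $\Irr(S)$ of irreducible characters and on
the set $\Cl(S)$ of conjugacy classes. The same holds for a solvable group of
automorphisms of coprime order ([I76]~13.24), but not for an arbitrary one. Does
it hold for $\Aut(S)$ when $S$ is simple? It does for small groups with
non-cyclic outer automorphism group such as ${\rm A}_6$, $\PSL_3(4)$ and
$\PSU_4(3)$. A positive answer would mean that the action of automorphisms on
the characters of simple groups of Lie type, a difficult and much studied matter
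(see [Ma17]), can be read up to isomorphism from their classes. We have not
found the question formulated as a conjecture, nor answered, in the literature.

We prove that the answer is negative, for instance for $\PSp_6(9)$ and
$\PSL_{16}(9)$, and we decide it for every simple group of type $A$, ${}^2\!A$,
$B$ or $C$ (Theorem~\ref{Main}). Since a cyclic $\Out(S)$ causes no difficulty,
this covers all simple groups outside the types $D_n$, ${}^2\!D_n$, $E_6$,
${}^2\!E_6$ and $E_7$. We do not classify the exceptions in those types.

The closest earlier work is that of Cabanes and Sp\"ath on stabilizers of
characters ([CS17a], [CS17b], [CS19]; see also [T18]), which we use as
Theorem~\ref{CaSp}. In symplectic groups the analogous statement for classes
turns out to be false. In linear groups it is true, and the obstruction comes
from the four-group generated by a field automorphism and the graph
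automorphism. Our comparison of characters and classes in type $A$ is an
equivariant form of counting arguments of the kind found in [Le75] and [Mc81].
The count in the last section builds on the enumeration of real classes in
[GS11].

\section{Notation and preliminaries}

Throughout, $q=p^f$ with $p$ prime, and $\F$ is an algebraic closure of $\F_p$.
For $k\geq1$, the group of $k$-th roots of unity in $\F$ is $\mu_k$, and $k_2$ is
the largest power of $2$ dividing $k$. For an abelian group $M$, we write $M^k$
for its subgroup of $k$-th powers.

\medskip\noindent{\bf Fixed points.}
We write $X^B$ for the fixed points of a group $B$ on a set $X$, and $B_x$ for
the stabilizer of $x$. By Burnside's theorem, two finite sets acted on by a
finite group $A$ are isomorphic if and only if every subgroup of $A$ has equally
many fixed points on them. We use Brauer's lemma in the following form.

\begin{lemm}\label{Brauer}
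Let a finite group $\Gamma$ act by automorphisms on a finite group $H$, and let
$\Delta$ be normal in $\Gamma$. Any $e\in\Gamma$ fixes as many $\Delta$-orbits
on $\Irr(H)$ as on $\Cl(H)$.
\end{lemm}

\begin{proof}
The space of $\Delta$-invariant class functions on $H$ has two bases permuted by
$e$: the orbit sums of irreducible characters, and the orbit sums of
characteristic functions of classes. Compute the trace of $e$ in both.
\end{proof}

\noindent{\bf Split actions.}
Let $A=D\rtimes E$ be a finite group with $D$ cyclic.

\begin{defi}
A finite $A$-set $X$ is {\it split} if each $D$-orbit $O$ in $X$ contains a
point fixed by $E_O$. For $k$ dividing $|D|$, let $X[k]$ be the $E$-set of
$D$-orbits in $X$ whose length is a multiple of $k$.
\end{defi}

For $x\in O$, being fixed by $E_O$ is equivalent to $A_x=D_xE_x$.

\begin{lemm}\label{Split}
Let $X$ and $Y$ be finite $A$-sets, with $X$ split. Then $X\cong Y$ if and only
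if $Y$ is split and $X[k]\cong Y[k]$ as $E$-sets for all $k$ dividing $|D|$.
\end{lemm}

\begin{proof}
The conditions are clearly necessary. Suppose they hold. By descending induction
on $k$, the $D$-orbits of length exactly $k$ in $X$ and in $Y$ form isomorphic
$E$-sets. In a split set, the $A$-orbit containing a $D$-orbit $O$ of length $k$
is isomorphic to $A/D^kE_O$. It therefore depends only on $k$ and on the
isomorphism type of the $E$-orbit of $O$.
\end{proof}

\begin{lemm}\label{Two}
Suppose that $|D|=2$, that $E$ is cyclic, and that $A$ acts on a finite group
$S$ by outer automorphisms, with $\Irr(S)$ split. Then $\Irr(S)\cong\Cl(S)$ as
$A$-sets if and only if $\Cl(S)$ is split.
\end{lemm}

\begin{proof}
In a split $A$-set $X$, an element $e\in E$ fixes pointwise every $D$-orbit that
it stabilizes. Hence $|X[2]^e|=|X^e|-|X[1]^e|$. By Lemma~\ref{Brauer}, the
numbers $|X^e|$ and $|X[1]^e|$ are the same for $X=\Irr(S)$ and $X=\Cl(S)$. As
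$E$ is cyclic, Lemma~\ref{Split} gives the result.
\end{proof}

\noindent{\bf Automorphisms of classical groups.}
Let $\phi$ raise matrix entries to the $p$-th power and let $\ga$ be the
transpose-inverse map. We consider two families of simple groups $S$.

\smallskip
(a) $S=\PSp_{2n}(q)$ or $\Omega_{2n+1}(q)$, with $q$ odd, $n\geq2$, and the form
defined over $\F_p$. Here $D=\gen\delta$ is the group of outer diagonal
automorphisms, of order $2$, and $E=\gen\phi\cong\Z/f$.

\smallskip
(b) $S=\PSL_n(\ep q)$ with $\ep=\pm1$, where $\PSL_n(-q)$ means $\PSU_n(q)$. Put
$F=\phi^f$ if $\ep=1$, and $F=\ga\phi^f$ if $\ep=-1$. Let
$\ti G=\GL_n(\ep q)=\GL_n(\F)^F$ and $G=\SL_n(\F)^F$, and put
$$M=\mu_{q-\ep},\qquad d=\gcd(n,q-\ep).$$
We identify $M$ with the scalar matrices in $\ti G$, so that $S=G/\mu_d$. Here
$D=\ti G/GM$ is cyclic of order $d$. We take
$E=\gen\phi\times\gen\ga\cong\Z/f\times\Z/2$ if $\ep=1$, and
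$E=\gen\phi\cong\Z/2f$ if $\ep=-1$.

\smallskip
In both cases $A=D\rtimes E$ maps onto $\Out(S)$ (see [GLS98]~\S2.5).

In case (b) one may replace $\ga$ by $\ad(v)\ga$, for any $v\in\SL_n(p)$,
without changing the outer automorphisms induced by $E$. This is clear for
$\ep=1$. For $\ep=-1$, choose $h\in\SL_n(\F)$ with $h^{-1}F(h)=v$ by Lang's
theorem. Conjugation by $h$ maps $\SL_n(\F)^{\ad(v)F}$ onto $G$, and it commutes
with $\phi$ up to conjugation by $\phi(h)h^{-1}$, which lies in $G$.

This applies to the matrix $v_n\colon e_i\mapsto(-1)^{i-1}e_{n+1-i}$, which has
determinant $1$. The map $\ad(v_n)\ga$ is the usual graph automorphism. It sends
the elementary matrix $1+tE_{i,i+1}$ to $1+tE_{n-i,n-i+1}$.

\begin{theo}[{[CS17a]~Theorem~4.1, [CS17b]~Theorem~3.1, [CS19]~Theorem~B}]
\label{CaSp}
In cases {\rm(a)} and {\rm(b)}, every $D$-orbit on $\Irr(S)$ contains a
character $\chi$ with $A_\chi=D_\chi E_\chi$. In other words, $\Irr(S)$ is split.
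\end{theo}

The references prove this for all irreducible characters of the simply connected
group, of which $S$ is the central quotient.

\section{Symplectic and odd-dimensional orthogonal groups}

In this section we are in case (a).

\begin{prop}\label{Sympl}
If $q=q_0^2$ and $n\geq3$, then $\Cl(\PSp_{2n}(q))$ is not split.
\end{prop}

\begin{proof}
Let $\si\in E$ be the $q_0$-th power map and let $\nu\in\F_q^\times$ be a
non-square. Since $q_0$ is odd, there is $\la\in\F_q^\times$ of order
$2(q_0+1)$. This order is at least $8$, so
\begin{equation}\label{lambda}
\la^{q_0}=-\la^{-1},\qquad\text{and}\quad \la,\ \la^{-1},\ -\la,\ -\la^{-1}
\ \text{ are distinct.}
\end{equation}
Write the symplectic space as an orthogonal sum of subspaces of dimensions $2$,
$2$ and $2n-4$. For $\alpha,\beta\in\F_q^\times$ put
$$x(\alpha,\beta,\pm)=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}\ \oplus\
-\begin{pmatrix}1&\beta\\0&1\end{pmatrix}\ \oplus\
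\pm\begin{pmatrix}\la I_{n-2}&0\\0&\la^{-1}I_{n-2}\end{pmatrix}.$$
Looking at generalized eigenspaces, we see that two such elements are conjugate
in $\Sp_{2n}(q)$ exactly when their signs agree and their parameters $\alpha$
and $\beta$ agree modulo squares.

Let $x=x(1,\nu,+)$, and let $\delta$ be induced by a similitude with multiplier
$\nu$. Writing $\sim$ for conjugacy in $\Sp_{2n}(q)$, we have
$$\delta(x)\sim x(\nu,1,+),\qquad -x\sim x(\nu,1,-),\qquad
\si(x)\sim x(1,\nu,-)\sim-\delta(x).$$
So the class of $x$ in $\PSp_{2n}(q)$ has a $D$-orbit of length $2$, and $\si$
exchanges its two points.
\end{proof}

On the other hand, a character fixed by $\si\delta$ is fixed by both $\si$ and
$\delta$, by Theorem~\ref{CaSp}. Applying Lemma~\ref{Brauer} to $\si\delta$, we
see that $\gen{\si,\delta}$ fixes strictly more characters than classes. For
example, $\PSp_6(9)$ has more characters than classes invariant under its full
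automorphism group.

\begin{prop}\label{Orth}
The set $\Cl(\Omega_{2n+1}(q))$ is split.
\end{prop}

\begin{proof}
Let $V=\F_q^{2n+1}$ carry the form with identity Gram matrix, so that $S$ is the
kernel of the spinor norm on $\SO(V)$ and $D=\SO(V)/S$. Discriminants are Gram
determinants modulo squares. For a non-degenerate subspace $W$, let $\iota_W$ act
as $-1$ on $W$ and as $1$ on $W^\perp$. Its spinor norm is the discriminant of
$W$.

We recall the structure of an isometry $y$ with no eigenvalue other than $\pm1$
(see [W63]). The space is an orthogonal sum of $y$-stable subspaces of two
kinds: non-degenerate Jordan blocks of odd size, and sums of two dual totally
isotropic Jordan blocks of even size. Those of the second kind have discriminant
$1$. A summand, with the action of $y$, is determined up to isometry by its
eigenvalue, dimension and discriminant. The centralizer of $y$ in $\Or(V)$ is an
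extension of a $p$-group by a product of orthogonal groups (for the odd sizes)
and symplectic groups (for the even sizes), acting on the multiplicity spaces.

Only $D$-orbits of length $2$ need attention, so let $x\in S$ satisfy
$\Ce{\SO(V)}(x)\subseteq S$. Suppose that $V\otimes\F$ has an orthogonal summand
$U\oplus U^*$, with $U$ and $U^*$ totally isotropic, $x$-stable and of odd
dimension. The cocharacter acting by $t$ on $U$, by $t^{-1}$ on $U^*$ and
trivially on the complement centralizes $x$, and does not lift to the spin group.
Hence the central involution $z$ of the spin group lies in the identity component
of the inverse image of the centralizer of $x$. By Lang's theorem this component
contains $g$ with $g^{-1}\phi^f(g)=z$. The image of $g$ lies in
$\SO(V)\setminus S$ and centralizes $x$, a contradiction. It follows that the
Jordan blocks of $x$ for eigenvalues other than $\pm1$ have even size, and that
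each odd size occurs at most once for each of the eigenvalues $1$ and $-1$.

Let $V_\pm$ be the generalized eigenspaces of $x$ for $\pm1$, let $u$ be the
unipotent part of $x$, and put $y=u\,\iota_{V_-}$. The map $x\mapsto y$ commutes
with conjugation and with $\phi$. Decompose $V_+$, $V_-$ and $(V_++V_-)^\perp$
under $y$ as above. The summands $W_1,\dots,W_r$ of odd dimension lie in
$V_++V_-$, where $x$ and $y$ agree. So the $\iota_{W_i}\iota_{W_j}$ centralize
$x$, and all $W_i$ have the same discriminant. Since $r$ is odd and $V$ has
discriminant $1$, this common discriminant is $1$.

As the odd sizes have multiplicity one, $\Ce{\Or(V)}(y)$ is generated by
$p$-elements and the $\iota_{W_i}$. Thus $\Ce{\SO(V)}(y)\subseteq S$. Moreover,
every summand has a model over $\F_p$ of discriminant $1$, so $y$ is conjugate in
$\Or(V)=\SO(V)\times\{\pm1\}$ to a matrix over $\F_p$. Replacing $x$ by an
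$\SO(V)$-conjugate, we may assume $\phi(y)=y$.

If now $e\in E$ and $e(x)=gxg^{-1}$ with $g\in\SO(V)$, then $y=e(y)=gyg^{-1}$,
whence $g\in S$. So $e$ fixes the $S$-class of $x$.
\end{proof}

\section{Labels for linear and unitary groups}

From now on $G$, $\ti G$, $F$, $M$ and $d$ are as in case (b).

\begin{defi}
A {\it label} of size $m$ is a map $\La$ from $\F^\times$ to the set of
partitions such that $\sum_t|\La(t)|=m$. We put $\det\La=\prod_t t^{|\La(t)|}$.
\end{defi}

Permutations of $\F^\times$ act on labels. This applies to multiplication by
$z\in\F^\times$, for which $\det(z\La)=z^m\det\La$. It also applies to
$\phi\colon t\mapsto t^p$, $\ga\colon t\mapsto t^{-1}$ and
$F\colon t\mapsto t^{\ep q}$. Let $\LLL_m$ be the set of $F$-fixed labels of size
$m$. For subgroups $I,J$ of $M$ with $J^m\subseteq I$, define the $E$-set
$$\XXX_m(I,J)=\{\La\in\LLL_m\mid\det\La\in I\}/J.$$

If $k$ is prime to $p$, the formula $\La(t)=\La'(t^k)$ gives a bijection between
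$\mu_k$-fixed labels $\La$ of size $km$ and labels $\La'$ of size $m$. It
commutes with $\phi$ and $\ga$, and
\begin{equation}\label{power}
(z\La)'=z^k\La',\qquad \det\La=(-1)^{(k-1)m}\det\La'.
\end{equation}

We recall the two standard parametrizations by $\LLL_m$.

\smallskip\noindent{\bf Classes.}
The Jordan type is a bijection from $\Cl(\GL_m(\ep q))$ to $\LLL_m$, compatible
with determinants, scalars and $E$. If $c$ is the greatest common divisor of the
sizes of the Jordan blocks of $x$, then the determinants of the elements of
$\GL_m(\ep q)$ centralizing $x$ form the group $M^c$ (see [W63], [Mc81]).

\smallskip\noindent{\bf Characters.}
Jordan decomposition gives a bijection $\La\mapsto\chi_\La$ from $\LLL_m$ to
$\Irr(\GL_m(\ep q))$ and an isomorphism $z\mapsto\hat z$ from $M$ to $\Irr(M)$
with the following properties ([LS77], [DM91]~\S\S13 and 15.4,
[CS13]~Theorem~3.1). The central character of $\chi_\La$ is $\widehat{\det\La}$,
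and
$$\chi_{z\La}=(\hat z\circ\det)\chi_\La\quad(z\in M),\qquad
\chi_{e\La}=\chi_\La\circ e\quad(e\in E).$$
Since $E$ is abelian, it makes no difference to isomorphism types of $E$-sets
whether $e$ acts on characters by composition with $e$ or with $e^{-1}$.

\begin{prop}\label{Cyclic}
Every $e\in E$ has equally many fixed points on $\XXX_m(I,J)$ and on
$\XXX_m(M^{|J|},M^{|I|})$.
\end{prop}

\begin{proof}
Let $\Delta=\GL_m(\ep q)$ and $H=\{g\in\Delta\mid\det g\in I\}/J$. The
$\Delta$-orbits on $\Cl(H)$ form $\XXX_m(I,J)$. By Clifford theory, the
$\Delta$-orbits on $\Irr(H)$ correspond to the irreducible characters of
$\Delta/J$, taken up to multiplication by those $\hat z\circ\det$ for which
$\hat z$ is trivial on $I$. These form $\XXX_m(M^{|J|},M^{|I|})$. Apply
Lemma~\ref{Brauer} with $\Gamma=\Delta\rtimes E$.
\end{proof}

The next lemma is well known; we include the argument.

\begin{lemm}\label{Unip}
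Every unipotent class of $\ti G$ contains an $E$-stable class of $G$.
\end{lemm}

\begin{proof}
Let $n_1,\dots,n_r$ be the Jordan block sizes. As explained in Section~1, we may
replace $\ga$ by $\ad(v)\ga$ with $v=v_{n_1}\oplus\dots\oplus v_{n_r}$. Let
${\bf U}$ be the group of block diagonal upper unitriangular matrices over $\F$
with these block sizes. Let $\mathcal U\subseteq{\bf U}$ consist of the matrices
whose superdiagonal entries within each block equal $1$. Then $\mathcal U$ is a
single ${\bf U}$-class with connected centralizers, and it is stable under $\phi$
and $\ad(v)\ga$. By Lang's theorem $\mathcal U^F$ is a single ${\bf U}^F$-class.
It is $E$-stable and has the required Jordan type.
\end{proof}

\begin{prop}\label{TypeA}
Let $S=\PSL_n(\ep q)$. Then $\Cl(S)$ is split, and for each $k$ dividing $d$
there are isomorphisms of $E$-sets
$$\Cl(S)[k]\cong\XXX_{n/k}(\mu_k,\mu_d),\qquad
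\Irr(S)[k]\cong\XXX_{n/k}(M^d,M^k).$$
\end{prop}

\begin{proof}
Let $x\in G$ have unipotent part $u$, and let $c$ be the greatest common divisor
of its Jordan block sizes. These are also the block sizes of $u$. So the
$G$-classes of $x$ and of $u$ both have $D$-orbits of length
$|M:M^c|=\gcd(c,d)$.

Sending the $S$-class of $x\mu_d$ to the $G$-class of $u$ is a well-defined
$A$-equivariant map. By comparing lengths, we see that it is injective on the
$D$-orbit $O$ of the class of $x\mu_d$, and that $|O|=\gcd(c,d)$. By
Lemma~\ref{Unip}, some point of $O$ has an $E$-fixed image, and this point is
fixed by $E_O$. Thus $\Cl(S)$ is split.

The $D$-orbits on $\Cl(S)$ form $\XXX_n(1,\mu_d)$, and $k$ divides $|O|$ exactly
when it divides all parts of the label $\La$ of $x$. Dividing these parts by $k$
gives a label of size $n/k$ whose determinant has $k$-th power $\det\La$. This
yields the first isomorphism.

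As $\ti G/G$ is cyclic, the restriction of $\chi_\La$ to $G$ is the sum of a
$D$-orbit of length $|M_\La|$. The $D$-orbits on $\Irr(S)$ form $\XXX_n(M^d,M)$,
and those in $\Irr(S)[k]$ come from the $\mu_k$-fixed labels. If $(k-1)n/k$ is
even, $\La\mapsto\La'$ yields the second isomorphism by (\ref{power}). Otherwise
$n/k$ is odd, and we use $\La\mapsto-\La'$.
\end{proof}

\section{The classification}

Proposition~\ref{Cyclic} deals with the cyclic subgroups of $E$. The others are
the subject of the following statement, whose proof is given in Section~5.

\begin{theo}\label{NonCyclic}
Let $\ep=1$.

{\rm(i)} Suppose that $q$ is even or that $n_2\leq(q-1)_2$. Then
$\XXX_{n/k}(\mu_k,\mu_d)^\ga$ and $\XXX_{n/k}(M^d,M^k)^\ga$ are isomorphic
$E$-sets for every $k$ dividing $d$.

{\rm(ii)} Suppose that $q=q_0^2$ is odd and that $n_2>(q-1)_2$. Let $\si\in E$ be
the $q_0$-th power map. Then $\gen{\si,\ga}$ has strictly fewer fixed points on
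$\XXX_{n/2}(\mu_2,\mu_d)$ than on $\XXX_{n/2}(M^d,M^2)$.
\end{theo}

Granting this, we obtain our main result.

\begin{theo}\label{Main}
Let $S$ be a simple group $\PSL_n(q)$, $\PSU_n(q)$, $\PSp_{2n}(q)$ or
$\Omega_{2n+1}(q)$. The $\Aut(S)$-sets $\Irr(S)$ and $\Cl(S)$ fail to be
isomorphic if and only if $q$ is an odd square and
$$S=\PSp_{2n}(q)\ \text{ with }n\geq3,\qquad\text{or}\qquad
S=\PSL_n(q)\ \text{ with }n_2>(q-1)_2.$$
\end{theo}

\begin{proof}
Consider first $\PSp_{2n}(q)$ and $\Omega_{2n+1}(q)$ with $n\geq2$. If $q$ is even
or is not a square, then $\Out(S)$ is cyclic and Lemma~\ref{Brauer} suffices.
Otherwise apply Lemma~\ref{Two}, using Theorem~\ref{CaSp},
Propositions~\ref{Sympl} and~\ref{Orth}, and the isomorphism
$\PSp_4(q)\cong\Omega_5(q)$.

Now let $S=\PSL_n(\ep q)$. By Theorem~\ref{CaSp}, Proposition~\ref{TypeA} and
Lemma~\ref{Split}, the two actions are isomorphic exactly when, for each $k$
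dividing $d$, every subgroup of $E$ has equally many fixed points on
$\XXX_{n/k}(\mu_k,\mu_d)$ and $\XXX_{n/k}(M^d,M^k)$. For cyclic subgroups this is
Proposition~\ref{Cyclic}. Non-cyclic subgroups exist only when $\ep=1$ and $q$ is
a square, and they all contain $\ga$. Theorem~\ref{NonCyclic} completes the
proof.
\end{proof}

\section{Proof of Theorem~\ref{NonCyclic}}

Here $\ep=1$ and $M=\F_q^\times$. Let $T$ be the Sylow $2$-subgroup of $M$.

\medskip\noindent{\bf Step 1.} {\sl The natural map
$\XXX_m(I\cap T,J\cap T)^\ga\to\XXX_m(I,J)^\ga$ is an isomorphism of $E$-sets.}

\smallskip
A $\ga$-stable $J$-orbit is a union of $(J\cap T)$-orbits, permuted transitively
by the group $J/(J\cap T)$ of odd order. So one of them, say $O$, is
$\ga$-stable. If $zO$ is also $\ga$-stable, with $z\in J$ of odd order, then
$z^{-1}O=zO$ and hence $zO=O$. Finally, if $\La\in O$, then $\ga\La=w\La$ with
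$w\in J\cap T$. Thus $(\det\La)^2=w^{-m}$ and $\det\La\in T$.

\medskip\noindent{\bf Step 2.} {\sl Part {\rm(i)} holds.}

\smallskip
Put $m=n/k$. If $q$ is even, then $T=1$ and Step~1 identifies both sets with
$\XXX_m(1,1)^\ga$. Let $q$ be odd and $n_2\leq|T|$. By Step~1 we may replace the
two pairs $(I,J)$ by $(\mu_{k_2},\mu_{n_2})$ and $(T^{n_2},T^{k_2})$. Each of
these satisfies $J^m=I$ and $J\cap\mu_m=\mu_{m_2}$. So each $J$-orbit in
$\XXX_m(I,J)$ contains labels of determinant $1$, and they form one orbit under
$\mu_{m_2}$. Both sets are therefore isomorphic to $\XXX_m(1,\mu_{m_2})^\ga$.

\medskip
From now on we assume the hypotheses of (ii). Put $m=n/2$ and $|T|=2^a$, so that
$a\geq3$ and $2^a$ divides $m$. By Step~1, the numbers to be compared are
$$N_{\Cl}=|\XXX_m(\mu_2,T)^{\gen{\si,\ga}}|\qquad\text{and}\qquad
N_{\Irr}=|\XXX_m(1,T^2)^{\gen{\si,\ga}}|.$$
Let $\YYY_r$ be the set of all $\ga$-fixed labels of size $r$, whether $F$-fixed
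or not. Their determinants are $\pm1$.

\medskip\noindent{\bf Step 3.} {\sl Let $J=\mu_{2^b}$ with $b\geq1$, and let
$\xi\in\F^\times$ have order $2^{b+1}$. The map $(i,\La)\mapsto J\xi^i\La$ from
$\{0,1\}\times\YYY_m$ to the set of $\ga$-stable $J$-orbits of labels of size $m$
is surjective and two-to-one.}

\smallskip
The orbit $J\xi^i\La$ is $\ga$-stable because $\xi^2\in J$. Conversely, let
$\ga\Theta=w\Theta$ with $w\in J$. The fibre over $J\Theta$ consists of the pairs
$(i,\xi^{-i}z\Theta)$, where $z\in J/J_\Theta$ satisfies $z^2=\xi^{2i}w$ in
$J/J_\Theta$. If $J_\Theta=J$, there is one solution for each $i$. If not,
$J/J_\Theta$ is cyclic of even order and generated by $\xi^2$. Then exactly one
of $w$ and $\xi^2w$ is a square in it, and that one has two square roots.

\medskip
We next determine when the orbit $J\xi^i\La$ is $\si$-stable. As $q_0$ is odd,
the condition is that $\si\La=u\La$ for some $u\in J$. Applying $\ga$ then gives
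$u^2\La=\La$. Say that $\La\in\YYY_r$ has {\it level} $j\geq0$ if
$$\si\La=u\La\neq\La=u^2\La\qquad\text{for some $u\in\F^\times$ of order }
2^{j+1}.$$
The level is unique when it exists, since $\mu_{2^j}$ is then the Sylow
$2$-subgroup of the stabilizer of $\La$ in $\F^\times$. Thus $J\xi^i\La$ is
$\si$-stable if and only if $\La$ is $\si$-fixed or has level less than $b$. In
either case $\La$ is fixed by $F=\si^2$, because $\si^2\La=u^{q_0+1}\La$.

Let $s(r)$ be the number of $\si$-fixed labels in $\YYY_r$, and let $t(r)$ be the
number of labels of level $0$. Let $s^+(r)$ and $t^+(r)$ count those among them
of determinant $1$. Apply (\ref{power}) with $k=2^j$, for $0\leq j<a$, noting
that $m/2^j$ is even. It shows that $\YYY_m$ has $t(m/2^j)$ labels of level $j$,
of which $t^+(m/2^j)$ have determinant $1$. They are fixed by $-1$ exactly when
$j\geq1$. In the same way, $\YYY_m$ has $s(m/2)$ labels fixed by both $\si$ and
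$-1$.

\medskip\noindent{\bf Step 4.} {\sl We have $s(m)+s(m/2)+t(m)=2s^+(m)$.}

\smallskip
This is a form of the equality between the numbers of real classes of
${\rm PGL}_m(q_0)$ and of real classes of $\GL_m(q_0)$ inside $\SL_m(q_0)$ (see
[GS11]). We derive it by working over $\F_{q_0}$, in this step only.

Let $T_0$ be the Sylow $2$-subgroup of $\F_{q_0}^\times$. By
Proposition~\ref{Cyclic} and Step~1,
$$s^+(m)=|\XXX_m(1,1)^\ga|=|\XXX_m(T_0,T_0)^\ga|.$$
Use Step~3 with $J=T_0$, so that $\xi^{q_0}=-\xi$. The label $\xi^i\La$ is
$\si$-fixed exactly when $\si\La=(-1)^i\La$, and its determinant then lies in
$T_0$. There are $s(m)$ such pairs with $i=0$, and $s(m/2)+t(m)$ with $i=1$.

\medskip\noindent{\bf Step 5.} {\sl We have $N_{\Irr}>N_{\Cl}$.}

\smallskip
First use Step~3 with $J=T^2$. Then $\xi\in T$ and $\xi^m=1$, so both values of
$i$ contribute equally. Hence
\begin{equation}\label{NIrr}
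N_{\Irr}=s^+(m)+\sum_{j=0}^{a-2}t^+(m/2^j).
\end{equation}

Next use Step~3 with $J=T$. Then $\xi^m=\pm1$, so the condition on determinants
always holds. Since $\xi^q=-\xi$, a $\si$-stable orbit $J\xi\La$ consists of
$F$-fixed labels exactly when $-\La=\La$. Counting $i=0$ and $i=1$ separately
gives
$$2N_{\Cl}=\Bigl(s(m)+\sum_{j=0}^{a-1}t(m/2^j)\Bigr)
+\Bigl(s(m/2)+\sum_{j=1}^{a-1}t(m/2^j)\Bigr).$$
By Step~4 this means $N_{\Cl}=s^+(m)+\sum_{j=1}^{a-1}t(m/2^j)$. Together with
(\ref{NIrr}), we obtain
$$N_{\Irr}-N_{\Cl}=\sum_{j=1}^{a-1}\bigl(t^+(2r_j)-t(r_j)\bigr),\qquad
\text{where } r_j=m/2^j.$$

It remains to see that $t^+(2r)>t(r)$ for all $r\geq1$. Doubling every part maps
the labels of size $r$ and level $0$ injectively to labels of size $2r$, level
$0$ and determinant $1$. Now take $\la$ as in (\ref{lambda}), and consider the
label with the partition $(1^r)$ at $\la$ and at $\la^{-1}$. It has size $2r$,
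level $0$ and determinant $1$, and it is not obtained by doubling. This proves
(ii). \qed

\section*{References}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[CS13] M. Cabanes and B. Sp\"ath, Equivariance and extendibility in finite
reductive groups with connected center, {\sl Math. Z.} {\bf 275} (2013),
689--713.

[CS17a] M. Cabanes and B. Sp\"ath, Equivariant character correspondences and
inductive McKay condition for type A, {\sl J. Reine Angew. Math.} {\bf 728}
(2017), 153--194.

[CS17b] M. Cabanes and B. Sp\"ath, Inductive McKay condition for finite simple
groups of type C, {\sl Represent. Theory} {\bf 21} (2017), 61--81.

[CS19] M. Cabanes and B. Sp\"ath, Descent equalities and the inductive McKay
condition for types B and E, {\sl Adv. Math.} {\bf 356} (2019), 106820.

[DM91] F. Digne and J. Michel, {\it Representations of finite groups of Lie
type}, Cambridge University Press, 1991.

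[GLS98] D. Gorenstein, R. Lyons and R. Solomon, {\it The classification of the
finite simple groups, Number 3}, American Mathematical Society, 1998.

[GS11] N. Gill and A. Singh, Real and strongly real classes in ${\rm PGL}_n(q)$
and quasi-simple covers of $\PSL_n(q)$, {\sl J. Group Theory} {\bf 14} (2011),
461--489.

[I76] I. M. Isaacs, {\it Character theory of finite groups}, Academic Press,
1976.

[Le75] G. I. Lehrer, Characters, classes, and duality in isogenous groups,
{\sl J. Algebra} {\bf 36} (1975), 278--286.

[LS77] G. Lusztig and B. Srinivasan, The characters of the finite unitary
groups, {\sl J. Algebra} {\bf 49} (1977), 167--171.

[Ma17] G. Malle, Cuspidal characters and automorphisms, {\sl Adv. Math.}
{\bf 320} (2017), 887--903.

[Mc81] I. G. Macdonald, Numbers of conjugacy classes in some finite classical
groups, {\sl Bull. Austral. Math. Soc.} {\bf 23} (1981), 23--48.

[T18] J. Taylor, Action of automorphisms on irreducible characters of symplectic
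groups, {\sl J. Algebra} {\bf 505} (2018), 211--246.

[W63] G. E. Wall, On the conjugacy classes in the unitary, symplectic and
orthogonal groups, {\sl J. Austral. Math. Soc.} {\bf 3} (1963), 1--62.

\endgroup

\end{document}
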